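# Convergence to the zero-temperature fixed point and the phase diagram of the Migdal–Kadanoff spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Migdal–Kadanoff recursion for the Ising spin glass, which is exact on diamond hierarchical lattices. We prove that the stiffness exponent $\theta$ exists and that every symmetric coupling law with a density is attracted, at zero temperature, to one and the same fixed point. For unimodal couplings we determine the phase diagram. A spin-glass phase exists precisely when $\theta>0$, the transition is sharp, and the zero-temperature fixed point attracts the whole low-temperature phase. Such a phase exists in dimension three and does not exist in dimension two. We also prove temperature chaos. The convergence proofs treat the law of the effective coupling as a traveling front.

## 1. Introduction and main results

This paper concerns the behavior, as $n\to\infty$, of the random variables defined by

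$$K_{n+1}=\sum_{i=1}^b K_n^{i1}\star\cdots\star K_n^{is},\qquad K_0=\beta J,\qquad x\star y:=\tanh^{-1}(\tanh x\tanh y),\tag{1.1}$$

and by the zero-temperature limit of this recursion,

$$J_{n+1}=\sum_{i=1}^b J_n^{i1}\wedge\cdots\wedge J_n^{is},\qquad J_0=J,\qquad x\wedge y:=\operatorname{sign}(xy)\min\{|x|,|y|\}.\tag{1.2}$$

Here $b,s\ge2$ are integers, $\beta>0$, and superscripts denote independent copies. We call each of the $b$ summands a *branch*. Throughout, the coupling $J$ satisfies

**(H)** the law of $J$ is symmetric and has a density.

At positive temperature we also assume

**(U)** this density is a nonincreasing function of $|x|$, and $EJ^2<\infty$.

The Gaussian law satisfies both conditions.

Start from an edge $AB$ and replace every edge, $n$ times in succession, by $b$ parallel paths of length $s$. The resulting diamond lattice has length $L=s^n$ and effective dimension $d=1+\log b/\log s$. For the Edwards–Anderson model on this lattice, $\langle\sigma_A\sigma_B\rangle=\tanh K_n$, and $2|J_n|$ is the domain-wall energy. The same recursion is the Migdal–Kadanoff approximation of the model on $\mathbb Z^d$.

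Recursion (1.1) was applied to spin glasses by Southern and Young [22]. It is the standard test case for the droplet theory [6, 12, 17], which makes three predictions.

1. There is a stiffness exponent $\theta$ such that $J_n/L^\theta$ has a limit law, independent of the continuous law of $J$ up to scale.
2. An ordered phase exists when $\theta>0$, and all of it is described by that limit law.
3. The ordered states at two different temperatures are uncorrelated [1, 7].

Simulations give $\theta$ near $-1/4$ for $d=2$ and near $1/4$ for $d=3$, with a change of sign near $d=2.5$ [10]. In the physics literature the scaling in 1 and 2 is taken as a starting assumption; see, e.g., [18, Section IV]. The closest rigorous work known to us is that of Collet and Eckmann [8], which treats the spin-glass recursion for large branching number. To our knowledge, the existence of $\theta$ and the predictions above have not been proved for general $b,s$, nor for the three-dimensional case $b=4$, $s=2$.

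We identify random variables with their laws and write $\mathcal R$, $\mathcal R_0$ for the maps on laws given by (1.1), (1.2).

**Proposition 1.1.** *There are $\lambda>0$ and a law $Z$ with an even, positive, log-concave density such that $\mathcal R_0Z=\lambda Z$. The number $\theta=\log\lambda/\log s$ satisfies*
$$\frac{d-3}2<\theta<\frac{d-2}2 .$$

Our first theorem shows that this fixed point is a global attractor. In particular, $\lambda$ is unique and $Z$ is unique up to scale.

**Theorem 1.2.** *Assume* **(H)**. *Then $J_n/L^\theta\to cZ$ in law for some $c\in(0,\infty)$. If $EJ^2<\infty$, the second moments converge as well.*

No moment or shape condition is needed for the convergence in law. Some regularity is necessary, since integer-valued couplings cannot have this limit when $\theta<0$.

**Theorem 1.3.** *Assume* **(H)** *and* **(U)**. *There is $\beta_c\in(0,\infty]$, finite if and only if $\theta>0$, with the following properties.*

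(i) *If $\beta<\beta_c$, then $E\tanh^2K_n\le Ce^{-aL}$ for some $C,a>0$.*

(ii) *If $\beta=\beta_c<\infty$, then the sequence $\log|K_n|$ is tight.*

(iii) *If $\beta>\beta_c$, then $K_n/L^\theta\to c(\beta)Z$ in law, with $c(\beta)\in(0,\infty)$.*

**Corollary 1.4.** *We have $\beta_c=\infty$ for $d\le2$ and $\beta_c<\infty$ for $d\ge3$. For $s=2$, $\beta_c<\infty$ if and only if $b\ge3$.*

Above $\beta_c$ the two end spins are asymptotically locked, since $|\langle\sigma_A\sigma_B\rangle|\to1$ in probability. The last theorem shows that their relative orientation decorrelates under any change of temperature.

**Theorem 1.5.** *Assume* **(H)** *and* **(U)**, *and let $\beta\ne\beta'$. Build $K_n(\beta)$ and $K_n(\beta')$ from the same couplings. Then, for some $C,a>0$,*
$$\big|E[\tanh K_n(\beta)\tanh K_n(\beta')]\big|\le Ce^{-aL}.$$

We do not treat singular laws such as $\pm J$, or non-unimodal laws at positive temperature. We also do not prove convergence at $\beta_c$.

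Our method comes from the work of Solar and Trofimchuk [21] on pushed fronts of a delayed reaction-diffusion equation. Having no Lyapunov functional, they trap the solution with deformed fronts of the kind introduced by Fife and McLeod [11] and Rothe [20], which convert a small defect into a bounded shift. They then slide a front over the $\omega$-limit set, following [2, 19], and handle the tails by a separate lemma.

In the variable $\log x$, the function $P(|J_n|\le x)$ is a monotone front and dilations are translations. The law $Z$ is then a traveling wave of speed $\log\lambda$. Our Lemmas 3.2, 3.3 and Theorem 3.4 are the counterparts of Lemmas 2.7, 2.1 and Theorem 2.10 of [21]. Stochastic domination was used for a different scale-covariant hierarchical recursion in [13].

The difficulty is that random signs destroy monotonicity in the individual couplings. For unimodal laws we recover it from Birnbaum's peakedness order [3], because $\star$ turns out to preserve unimodality. For general laws we combine rearrangement with an isoperimetric inequality.

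Section 2 constructs $Z$, and Section 3 develops the barriers and the sliding argument. Theorems 1.2, 1.3 and 1.5 are proved in Sections 4, 5 and 6.

## 2. Proof of Proposition 1.1

For a symmetric law $\mu$, put $F_\mu(x)=\mu([-x,x])$. Write $\mu\preceq\nu$ if $F_\mu\ge F_\nu$. Let $\mathcal U$ be the class of symmetric unimodal laws, that is, those with $F_\mu$ concave on $[0,\infty)$. An atom at $0$ is allowed. The maps $\mathcal R,\mathcal R_0$ are weakly continuous, and $\mathcal R_0$ commutes with dilations.

Let $\mathcal B\mu$ be the law of a branch in (1.2). Then $F_{\mathcal B\mu}=1-(1-F_\mu)^s$. For atomless $\mu$,

$$\mathcal B\mu(dx)=s(1-F_\mu(|x|))^{s-1}\mu(dx).\tag{2.1}$$

**Lemma 2.1.** *If $\mu\in\mathcal U$ has finite variance and $\mu(\mathbb R\setminus\{0\})\le p$, then $\operatorname{Var}\mathcal B\mu\le s^{-1}p^{s-1}\operatorname{Var}\mu$. The inequality is strict if $\mu$ has unbounded support.*

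*Proof.* By conditioning on nonzero values, we may assume that $\mu$ is atomless and $p=1$. Then $Q=F_\mu^{-1}$ is convex with $Q(0)=0$, so $Q(u)/u$ is nondecreasing. Chebyshev's association inequality for the measure $3u^2du$ gives
$$\int_0^1Q^2\,s(1-u)^{s-1}du\le\frac6{(s+1)(s+2)}\int_0^1Q^2du .$$
Equality holds only if $Q$ is linear. The constant is at most $1/s$. ∎

Let $f$ be an even log-concave density with distribution function $G$. The correspondence $f\mapsto I=f\circ G^{-1}$ is a bijection onto the positive concave functions on $(0,1)$ that are symmetric about $1/2$ [4]. Those with $I(1/2)=1$ form a convex set, compact for locally uniform convergence.

By (2.1) and the stability of log-concavity under convolution, $\mathcal R_0$ preserves log-concavity. Followed by the dilation that restores $f(0)=1$, it therefore maps this set into itself. The resulting map is continuous, because weak convergence of log-concave laws to a nondegenerate limit implies locally uniform convergence of the densities inside its support. The Schauder–Tychonoff theorem gives $Z$ and $\lambda$.

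Comparing variances, we find $\lambda^2=b\operatorname{Var}\mathcal BZ/\operatorname{Var}Z<b$. A finite endpoint $a$ of the support would satisfy $\lambda a=ba$, so the support is $\mathbb R$. Lemma 2.1 now gives $\lambda^2<b/s$.

Since $1-F_Z$ is log-concave, $(1-F_Z(x))^s\ge1-F_Z(sx)$, and hence $\lambda^2\ge b/s^2$. Equality would force $Z$ to be a Laplace law. Then $\mathcal R_0Z$ would be a sum of $b\geq 2$ independent Laplace variables, which is not a Laplace law. ∎

From now on, $F_*=F_Z$ and $I$ is the concave function associated with $Z$. The letter $C$ denotes positive constants that may change from line to line.

## 3. Proof of Theorems 1.2 and 1.3: auxiliary results

For $e\ge0$ and $X\sim\mu$, let $\mu^{(e)}$ be the law of $\operatorname{sign}(X)(|X|-e)_+$. Its function $F$ is $F_\mu(\cdot+e)$, so $\mu^{(e)}\in\mathcal U$ whenever $\mu\in\mathcal U$.

**Lemma 3.1.** *The maps $\mathcal R,\mathcal R_0$ send $\mathcal U$ into itself and preserve $\preceq$ on $\mathcal U$. For $\mu\in\mathcal U$ and $c>1$,*
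$$\mathcal R_0\mu^{(s)}\preceq\mathcal R\mu\preceq\mathcal R_0\mu,\qquad c\,\mathcal R\mu\preceq\mathcal R(c\mu).\tag{3.1}$$
*Moreover, the following strict inequalities hold on $(0,\infty)$.*

(a) *If $\mu\succeq Z$ and $\mu\neq Z$, then $F_{\mathcal R_0\mu}<F_{\lambda Z}$.*

(b) *If $\mu$ is atomless with unbounded support, then $F_{\mathcal R(c\mu)}<F_{c\mathcal R\mu}$.*

*Proof.* **Step I: unimodality.** The class $\mathcal U$ is closed under convolution (Wintner's theorem), and clearly under $\mathcal B$. Its elements are mixtures of centered uniform laws. It thus suffices to consider $X_1\star X_2$ with $X_i$ uniform on $[-a_i,a_i]$, $a_i>0$.

Put $\tau_i=\tanh a_i$ and $t=\tanh z$. The density of $|X_1\star X_2|$ at $z$ vanishes for $t\geq\tau_1\tau_2$. For $t<\tau_1\tau_2$ it equals
$$\frac{1-t^2}{a_1a_2}\int_{t/\tau_2}^{\tau_1}\frac{u\,du}{(1-u^2)(u^2-t^2)}=\frac1{2a_1a_2}\log\frac{(\tau_1^2-t^2)(\tau_2^2-t^2)}{t^2(1-\tau_1^2)(1-\tau_2^2)},$$
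which decreases in $t$.

**Step II: sums.** For $W\in\mathcal U$ and $x>0$, the function $y\mapsto P(|W+y|\le x)$ is nonincreasing on $[0,\infty)$. Write it as $m_x([y,\infty))$. For symmetric $X$ independent of $W$,
$$F_{X+W}(x)=\int F_X\,dm_x .\tag{3.2}$$
Hence adding $W$ preserves $\preceq$, which is Birnbaum's lemma [3]. If $W$ is atomless, $m_x$ is a nonzero measure on $(0,\infty)$, so strict inequalities on $(0,\infty)$ are preserved too. If the density of $W$ is strictly decreasing in $|y|$, then $m_x$ has a positive density.

**Step III: branches.** For $x,y\ge0$,
$$x\star y=\frac12\int_{|x-y|}^{x+y}\tanh u\,du.\tag{3.3}$$
This function is increasing and concave in each variable. It lies between $\min\{x,y\}-\frac12\log2$ and $\min\{x,y\}$. It also satisfies $(cx)\star(cy)>c(x\star y)$ for $x,y>0$. Comparing the branches first, and then replacing the summands one at a time, we obtain the monotonicity and (3.1).

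In case (a), $F_{\mathcal B\mu}\le F_{\mathcal BZ}$, with strict inequality on an interval. By (2.1), the density of $\mathcal BZ$ is strictly decreasing in $|y|$. Thus (3.2) gives strict inequality everywhere for the sum of two branches, and this persists for $b$ branches.

In case (b), $\mu$ has a positive density. The inequality between the branch laws is then already strict on $(0,\infty)$. ∎

The next lemma says that a small defect shrinks in both tails.

**Lemma 3.2.** *Let $\mathcal K\subset\mathcal U$ be a compact set of atomless laws. There are $R>1$ and $q_1>0$ with the following property. If $\mu\in\mathcal K$, $\nu\in\mathcal U$ and $F_\nu\le F_\mu+q$ with $0\le q\le q_1$, then*
$$F_{\mathcal R\nu}\le F_{\mathcal R\mu}+q/4+bsq\,\mathbf 1_{[1/R,R]}.$$
*The same holds for $\mathcal R_0$.*

*Proof.* By Lemma 3.1 we may take $F_\nu=\min\{1,F_\mu+q\}$. This law is obtained from $\mu$ by moving the outermost mass $q$ to $0$.

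Let $K$ be the output of the recursion, and change the laws of its $bs$ inputs from $\mu$ to $\nu$ one at a time. Each change alters $P(|K|\le x)$ by at most $q$ times the oscillation in $y$ of
$$h(y)=P(|K|\le x\mid\text{that input equals }y).$$
This oscillation is always at most $1$.

Let $x<1/R$, and consider a branch not containing the given input. It is unimodal, so $h(y)\le P(|M|\le1/R)+sq$, where $M$ is a branch whose inputs all have law $\mu$.

Let $x>R$. The event $|K|>x$ requires all inputs of some branch to exceed $R/b$ in modulus. Since $s\ge2$, this gives $1-h(y)\le bs(1-F_\mu(R/b))$.

By compactness, both bounds are below $1/(4bs)$ for large $R$ and small $q_1$. ∎

Suppose that either $e=0$, or $e=s$ and $\lambda>1$. We call a sequence $\pi_n\in\mathcal U$ a *supersolution* if $\pi_{n+1}\succeq\mathcal R_0\pi_n^{(e)}$ for all $n$. By (3.1), the laws of $K_n$ form a supersolution when $\lambda>1$ and **(U)** holds.

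**Lemma 3.3.** *There are $q_0\in(0,1)$ and $C_0\le1/(2q_0)$ with the following property. Let $\pi_n$ be a supersolution such that*
$$F_{\pi_0}\le F_*(\cdot/\ell)+q,\qquad q+e/\ell\le q_0,\tag{3.4}$$
*for some $\ell,q>0$. Then $F_{\pi_n}\le F_*(\cdot/\ell_n)+q_n$, where $q_n\to0$ and $\ell_n\ge\lambda^n\ell\,(1-C_0(q+e/\ell))$.*

*Proof.* Assume the bound at time $n$. Since $F_*$ is Lipschitz, $\pi_n^{(e)}$ satisfies it with $r_n=q_n+Ce/\ell_n$ in place of $q_n$. Apply Lemma 3.2 with $\mathcal K=\{Z\}$ and use the positivity of $F_*'$ on compact sets. For small $r_n$ we obtain
$$F_{\pi_{n+1}}(\ell_nx)\le F_*(x/\lambda)+\frac{r_n}4+bsr_n\mathbf 1_{[1/R,R]}(x)\le F_*\Big(\frac x{\lambda(1-Cr_n)}\Big)+\frac{r_n}4 .$$
We may therefore take $q_{n+1}=r_n/4$ and $\ell_{n+1}=\lambda\ell_n(1-Cr_n)$.

As long as $\ell_n\ge\lambda^n\ell/2$, we have $r_n\le r_{n-1}/4+Ce\lambda^{-n}/\ell$. Hence $\sum r_n\le C(q+e/\ell)$. For small $q_0$ this closes the induction. ∎

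Condition (3.4) is easy to verify. If $F_*(z)=1-q$, then

$$F_\pi(T)\le q\quad\Longrightarrow\quad F_\pi\le F_*(z\,\cdot/T)+q.\tag{3.5}$$

**Theorem 3.4.** *Let $\pi_n$ be a supersolution satisfying (3.4), and suppose that $\pi_n/\lambda^n$ is tight. Then $\pi_n/\lambda^n\to cZ$ for some $c\in(0,\infty)$.*

*Proof.* Let $\Omega\subset\mathcal U$ be the set of limit points, and let $c$ be the largest number such that $\nu\succeq cZ$ for all $\nu\in\Omega$. It is positive by Lemma 3.3.

Suppose that some $\nu\in\Omega$ differs from $cZ$. By Lemma 3.1(a), the atomless law $\nu_1=\lambda^{-1}\mathcal R_0\nu$ satisfies $F_{\nu_1}<F_*(\cdot/c)$ on $(0,\infty)$.

Put $\eta=1/(6C_0)$. Since $xF_*'(x)\to0$ at $0$ and at $\infty$, there is a compact interval of $(0,\infty)$ outside which
$$F_*(x/c)-F_*\big(x/(c+c\varepsilon)\big)\le\eta\varepsilon\qquad\text{for all }\varepsilon\in(0,1).$$
On that interval we use the strict inequality for $\nu_1$. For small $\varepsilon>0$ we get, for all $x$,
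$$F_{\nu_1}(x)\le F_*\big(x/(c+c\varepsilon)\big)+\eta\varepsilon .$$

Along a subsequence, $\lambda^{-n-1}\mathcal R_0\pi_n^{(e)}\to\nu_1$, and the functions $F$ converge uniformly. So for arbitrarily large $n$, the law $\pi_{n+1}$ satisfies (3.4) with $\ell=\lambda^{n+1}c(1+\varepsilon)$, $q=2\eta\varepsilon$ and $e/\ell\le\eta\varepsilon$. By Lemma 3.3, every element of $\Omega$ dominates $c(1+\varepsilon)(1-\varepsilon/2)Z$. This contradicts the choice of $c$. ∎

We shall also use the percolation map $\chi(p)=1-(1-p^s)^b$. It has a unique fixed point $p_c$ in $(0,1)$. Its iterates tend to $0$ below $p_c$ and to $1$ above $p_c$.

## 4. Proof of Theorem 1.2: main arguments

We first prove an upper bound that does not require unimodality. The following lemma is classical when the variables $\phi_i(Y_i)$ are themselves log-concave [14]. The general case is an isoperimetric statement, close in spirit to [5].

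**Lemma 4.1.** *Let $Y_1,Y_2$ be independent, with positive log-concave densities $f_1,f_2$. Let $\phi_1,\phi_2$ be nondecreasing and $1$-Lipschitz. Then $\phi_1(Y_1)+\phi_2(Y_2)$ has the law of $\phi(Y_1+Y_2)$ for some nondecreasing $1$-Lipschitz $\phi$.*

*Proof.* Let $G$ be the distribution function of $\phi_1(Y_1)+\phi_2(Y_2)$. Fix $t$ with $0<G(t)<1$, and define $r_0$ by $P(Y_1+Y_2\le r_0)=G(t)$.

Use the coordinates $x=y_1-y_2$, $r=y_1+y_2$, in which the joint density is $w(x,r)=f_1(y_1)f_2(y_2)/2$. The set $\{\phi_1+\phi_2\le t\}$ has the form $\{r\le\zeta(x)\}$ with $\zeta$ $1$-Lipschitz. Its translates by $(h,0)$ and $(0,h)$ in the $y$-variables lie in $\{\phi_1+\phi_2\le t+h\}$. Their union is $\{r\le h+\max_\pm\zeta(x\pm h)\}$. By Fatou's lemma,
$$\liminf_{h\downarrow0}\frac{G(t+h)-G(t)}h\ge\int w(x,\zeta)(1+|\zeta'|)\,dx .$$

**Claim.** *The right-hand side is at least $\int w(x,r_0)\,dx$, the density of $Y_1+Y_2$ at $r_0$.*

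For each component $\Delta$ of $\{\zeta\ne r_0\}$, put $m_\Delta=\int_\Delta\int_{r_0}^{\zeta(x)}w\,dr\,dx$. Then $\sum m_\Delta=0$. Let $k_i(\Delta)$ be the $w$-average of $(\log f_i)'(y_i)$ over the region above $\Delta$ between $r_0$ and $\zeta$. Since $\partial_r\pm\partial_x$ are the derivatives in $y_1$ and $y_2$, integration by parts gives
$$\int_\Delta\big[w(x,\zeta)(1-\zeta')-w(x,r_0)\big]dx=k_1m_\Delta,\qquad\int_\Delta\big[w(x,\zeta)(1+\zeta')-w(x,r_0)\big]dx=k_2m_\Delta .$$
The difference of the two sides in the Claim is therefore at least $\sum_\Delta\max_i(k_i(\Delta)m_\Delta)$.

Because $\zeta$ is $1$-Lipschitz, the region above $\Delta=(\alpha,\alpha')$ lies in the rectangle
$$r_0+\alpha\le2y_1\le r_0+\alpha',\qquad r_0-\alpha'\le2y_2\le r_0-\alpha .$$
By log-concavity, $k_1(\Delta)$ is thus nonincreasing and $k_2(\Delta)$ is nondecreasing as $\Delta$ moves to the right. It follows that $\max_ik_i(\Delta)\ge\min_ik_i(\Delta')$ for any two components.

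Hence there is $k$ such that $\max_ik_i\ge k$ whenever $m_\Delta>0$, and $\min_ik_i\le k$ whenever $m_\Delta<0$. The sum above is at least $k\sum m_\Delta=0$, which proves the Claim.

So the nondecreasing function $t\mapsto r_0$ has lower right derivative at least $1$ wherever it is finite. Its generalized inverse is the required $\phi$. ∎

Any symmetric law $\mu$ is the law of $\phi(Z)$ for an odd nondecreasing $\phi$. Define $z_\delta$ by $P(|Z|>z_\delta)=\delta$, and let $\Lambda_\delta(\mu)$ be the Lipschitz constant of $\phi$ on $(-z_\delta,z_\delta)$. Let $G$ be the distribution function of $\mu$ and $f$ the density of its absolutely continuous part. Then

$$\Lambda_\delta(\mu)\le\ell\iff f\ge I(G)/\ell\ \text{ a.e. on }\{\delta/2<G<1-\delta/2\}.\tag{4.1}$$

**Lemma 4.2.** *Put $\gamma=1/(2b)$. There are $C,\delta_0>0$ such that, for $\delta\le\delta_0$ and every symmetric $\mu$,*
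$$\Lambda_{\delta^{1+\gamma}}(\mathcal R_0\mu)\le\lambda(1+C\delta^\gamma)\Lambda_\delta(\mu).$$

*Proof.* By scaling, assume $\Lambda_\delta(\mu)\le1$. Let $M_1,\dots,M_b$ be independent with law $\mathcal BZ$ and density $f_M$, so that $\sum M_i\sim\lambda Z$.

At $t>0$, the density of $\sum M_i$ is at most $b\|f_M\|_\infty P(M_1\ge t/b)$, while $P(\sum M_i\ge t)\ge P(M_1\ge t/b)^b$. Hence the density of $Z$ at $z_\delta$ is at most $C\delta^{1/b}$. By (2.1), $f_M(z_\delta)\le C\delta^{1+2\gamma}$.

Since $\phi$ commutes with $\wedge$, the variable $S=\sum\phi(M_i)$ has law $\mathcal R_0\mu$. Let $\tilde\phi$ agree with $\phi$ on $(-z_\delta,z_\delta)$ and continue with slope $1$ outside. Put $\tilde S=\sum\tilde\phi(M_i)$. Let $f,G$ and $\tilde f,\tilde G$ be associated with $S$ and $\tilde S$ as in (4.1). Repeated use of Lemma 4.1 gives $\tilde f\ge I(\tilde G)/\lambda$.

The two sums agree unless some $|M_i|\geq z_\delta$. This event has probability at most $b\delta^2$, and it contributes at most $bf_M(z_\delta)$ to $\tilde f$. Therefore
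$$f\ge I(\tilde G)/\lambda-C\delta^{1+2\gamma},\qquad|G-\tilde G|\le b\delta^2 .$$
Where $\min\{G,1-G\}>\delta^{1+\gamma}/2$, the concavity of $I$ gives $I(G)\ge\delta^{1+\gamma}/C$ and $I(\tilde G)\ge(1-C\delta^{1-\gamma})I(G)$. There $f\ge(1-C\delta^\gamma)I(G)/\lambda$, and (4.1) completes the proof. ∎

We now prove Theorem 1.2. Let $\mu_n$ be the law of $X_n=J_n/\lambda^n$.

**Step I: the upper bound.** For $n\ge1$, the density of $J_n$ is a convolution, so it is lower semicontinuous. Let $O_n$ be the open set where it is positive. By (2.1), $O_{n+1}$ contains the $b$-fold sum of $O_n$.

Choose a positive $y\in O_1$ with $P(|J_1|>y)<p_c$. Since $O_1$ contains neighborhoods of $\pm y$, we have $O_{n+1}\supset[-b^ny,b^ny]$ for large $n$. On the other hand,
$$P(|J_{n+1}|>b^ny)\le\chi^n\big(P(|J_1|>y)\big)\to0 .$$
By (4.1), $\Lambda_{\delta_0}(\mu_n)<\infty$ for some $n$. Iterating Lemma 4.2, we obtain for all large $n$

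$$\Lambda_{\delta_n}(\mu_n)\le C,\qquad\delta_n\to0.\tag{4.2}$$

In particular, $\mu_n$ is tight.

**Step II: rearrangement.** For a law $\mu$ with a density, let $\mu^*\in\mathcal U$ be the law whose density is the symmetric decreasing rearrangement. Then
$$F_{\mu^*}(x)=\sup\{\mu(E):|E|\le2x\}\ge F_\mu(x).$$
The Riesz rearrangement inequality [15, Theorem 3.7] gives $(\mu*\nu)^*\succeq\mu^**\nu^*$.

If $X\sim\mu$ is symmetric, then $U=F_\mu(|X|)$ is uniform on $(0,1)$. By (2.1),

$$\mathcal B\mu(E)=E\big[s(1-U)^{s-1};X\in E\big]\le1-(1-\mu(E))^s.\tag{4.3}$$

Thus $(\mathcal B\mu)^*\succeq\mathcal B\mu^*$. Writing $\sigma_n=(\mathcal B\mu_n)^*$, we get

$$\lambda\mu_{n+1}^*\succeq\sigma_n^{*b}\succeq\mathcal R_0\mu_n^*,\tag{4.4}$$

where $\sigma_n^{*b}$ is the $b$-fold convolution. So $\lambda^n\mu_n^*$ is a supersolution with $e=0$. It satisfies (3.4) by (3.5), and $\mu_n^*$ is tight by Step I. Theorem 3.4 gives $\mu_n^*\to cZ$ with $c>0$. We rescale so that $c=1$.

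**Step III: removal of the rearrangement.** By (4.4), any limit point $\sigma$ of the tight sequence $\sigma_n$ satisfies $\sigma\succeq\mathcal BZ$ and $\sigma^{*b}\preceq(\mathcal BZ)^{*b}$. Comparing variances, we conclude that $\sigma_n\to\mathcal BZ$.

Fix $x>0$ and put $u=F_*(x)$. There are sets $E_n$ with $|E_n|\le2x$ and $\mathcal B\mu_n(E_n)\to1-(1-u)^s$. Also $\limsup\mu_n(E_n)\le u$.

Let $g(v)=s(1-v)^{s-1}$, let $U_n=F_{\mu_n}(|X_n|)$, and let $D_n$ be the symmetric difference of the events $\{X_n\in E_n\}$ and $\{U_n\le u\}$. The identity in (4.3) yields
$$1-(1-u)^s-\mathcal B\mu_n(E_n)=E\big[|g(U_n)-g(u)|;D_n\big]+g(u)(u-\mu_n(E_n)).$$
Since $g$ is strictly decreasing, $P(D_n)\to0$.

Define $r_n$ by $F_{\mu_n}(r_n)=u$. By (4.1) and (4.2), the density of $\mu_n$ is bounded below on $[-r_n,r_n]$, uniformly for large $n$. Therefore $|[-r_n,r_n]\setminus E_n|\to0$, and so $\limsup r_n\le x$. The inequality $F_{\mu_n}\le F_{\mu_n^*}$ gives $\liminf r_n\ge x$. All quantiles converge, so $\mu_n\to Z$.

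Finally, let $EJ^2<\infty$. For every $T>0$,
$$EX_{n+1}^2\le b\lambda^{-2}\big(T^2+P(|X_n|>T)EX_n^2\big),\qquad EX_{n+1}^4\le C(EX_n^2)^2 .$$
By tightness the second moments are bounded, and hence so are the fourth moments for $n\geq1$. Thus the second moments converge. ∎

## 5. Proof of Theorem 1.3 and Corollary 1.4

Let $\mathcal P$ be the set of $\beta$ for which $K_n\to0$ in probability. Let $\mathcal S$ be the set for which $|K_n|\to\infty$ in probability. By Lemma 3.1,

$$K_n(\beta)\preceq\beta J_n,\qquad cK_n(\beta)\preceq K_n(c\beta)\quad(c\ge1).\tag{5.1}$$

**Step I: the two phases.** The numbers $z_n=E\tanh^2K_n$ satisfy $z_{n+1}\le b^2z_n^s$. Hence $\beta\in\mathcal P$ if and only if $z_n<b^{-2}$ for some $n$, and in that case (i) holds. So $\mathcal P$ is a nonempty open interval starting at $0$.

If $\lambda\le1$, then $\mathcal S$ is empty by (5.1) and Theorem 1.2.

Let $\lambda>1$. By (3.5), there is $T_0$ such that

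$$P(|K_n|\le T_0)<q_0/2\quad\text{for some }n\tag{5.2}$$

implies (3.4) at time $n$, with $e=s$. The sequence $K_n/\lambda^n$ is tight by (5.1) and Theorem 1.2, so Theorem 3.4 gives the convergence in (iii). Therefore $\mathcal S$ is exactly the set where (5.2) holds, and it is a nonempty open half-line.

**Step II: the limit set of an intermediate orbit.** Let $\beta\notin\mathcal P\cup\mathcal S$.

**Claim.** *The sequence $K_n$ is tight, and each of its limit laws is atomless with unbounded support.*

We first show that

$$bp_c^{s-1}<s.\tag{5.3}$$

Put $y=p_c^s$. From $1-p_c=(1-y)^b\le s^b(1-p_c)^b$ we get
$$by\le-\log(1-p_c)\le\frac b{b-1}\log s .$$
The second moment inequality for a binomial variable gives $p_c\ge by/(1+(b-1)y)$. Hence $bp_c^{s-1}\le1+(b-1)y\le1+\log s<s$.

*Tightness.* If $\lambda\le1$, then (5.1) and Theorem 1.2 bound $EK_n^2$.

If $\lambda>1$, use (5.3) to fix $p\in(p_c,1)$ with $\vartheta^2:=bp^{s-1}/s<1$. Let $Y\in\mathcal U$ be given by $F_Y(x)=\min\{1,(1-p)(1+x)\}$. By concavity, $P(|K_n|>T)\ge p$ implies $K_n\succeq TY$.

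The atom of $\mathcal R_0^kY$ at $0$ has mass $1-\chi^k(p)$, which is below $q_0/2$ for some $k$. Moreover $T^{-1}\mathcal R^k(TY)\to\mathcal R_0^kY$ as $T\to\infty$. So for large $T$, the inequality $P(|K_n|>T)\ge p$ would imply (5.2). As $\beta\notin\mathcal S$, we have $P(|K_n|>T)<p$ for all $n$.

Applying Lemma 2.1 to $K_n^{(T)}$, we find
$$\|K_{n+1}\|_2\le\sqrt b\,T+\vartheta\|K_n\|_2 .$$
Thus $EK_n^2$ is bounded in this case too.

The limit set $\Omega\subset\mathcal U$ is therefore compact, consists of laws of finite variance, and satisfies $\mathcal R\Omega=\Omega$. By Step I, it does not contain the point mass at $0$.

*Atoms.* The lower semicontinuous function $p(\nu)=\nu(\mathbb R\setminus\{0\})$ satisfies $p(\mathcal R\nu)=\chi(p(\nu))$ on $\mathcal U$. Its minimum over $\Omega$ is therefore a fixed point of $\chi$. If this minimum were $0$ or $p_c$, then by Lemma 2.1 and (5.3) the variance would tend to $0$ along an orbit in $\Omega$. This is impossible, so $p\equiv1$ on $\Omega$.

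*Supports.* Let $\tau(x)=b\,(x\star\cdots\star x)$, with $s$ factors. By (3.3), $\tau(x)/x$ increases strictly from $0$ to $b$. Hence $\tau$ has a unique positive fixed point $x_*$.

By Jensen's inequality in each variable, the first absolute moment of $\mathcal R\nu$ is at most $\tau$ of that of $\nu$. Every $\nu\in\Omega$ must then have first absolute moment at least $x_*$, since otherwise its orbit would tend to $0$. By unimodality, the right endpoint $a(\nu)$ of its support is at least $2x_*$.

Since $a(\mathcal R\nu)=\tau(a(\nu))$, a finite value of $\inf_\Omega a$ would be a fixed point of $\tau$. Thus $a\equiv\infty$ on $\Omega$, and the Claim is proved.

**Step III: at most one intermediate orbit.** Suppose that $\beta<\beta'$ both lie outside $\mathcal P\cup\mathcal S$. Let $\Gamma$ be the limit set of the pairs of laws $(K_n(\beta),K_n(\beta'))$. It is compact, and $\mathcal R\times\mathcal R$ maps it onto itself.

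Let $c_*$ be the largest number such that $\nu'\succeq c_*\nu$ for all $(\nu,\nu')\in\Gamma$. By (5.1) and Step II, $1<c_*<\infty$. For $c\in(c_*,c_*+1]$, put
$$q=\sup_{(\nu,\nu')\in\Gamma}\ \sup_{x>0}\big[F_{\nu'}(x)-F_{c\nu}(x)\big]\ge0 .$$
By concavity, $0\le F_{c_*\nu}-F_{c\nu}\le1-c_*/c$. In particular, $q\le1-c_*/c$.

Take $R$ from Lemma 3.2 for the compact family of laws $c\nu$ with $(\nu,\nu')\in\Gamma$ and $c_*\le c\le c_*+1$. Any pair in $\Gamma$ has the form $(\nu,\nu')=(\mathcal R\pi,\mathcal R\pi')$ with $(\pi,\pi')\in\Gamma$.

By Lemma 3.1(b) and compactness, there is $\eta>0$, independent of the pair, such that
$$F_{\nu'}\le F_{\mathcal R(c_*\pi)}\le F_{c_*\nu}-\eta\quad\text{on }[1/R,R].$$
For $c$ close to $c_*$, this gives $F_{\nu'}\le F_{c\nu}$ on $[1/R,R]$. Outside that interval, Lemma 3.2 and (3.1) give
$$F_{\nu'}\le F_{\mathcal R(c\pi)}+q/4\le F_{c\nu}+q/4 .$$
Hence $q\le q/4$, so $q=0$. This contradicts the choice of $c_*$.

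**Step IV: conclusion.** If $\lambda>1$, the disjoint open intervals $\mathcal P$ and $\mathcal S$ leave out exactly one point $\beta_c$. Statement (ii) follows from Step II. If $\lambda\le1$, the complement of $\mathcal P$ is empty or a half-line, so it is empty by Step III. ∎

*Proof of Corollary 1.4.* In view of Proposition 1.1, only the case $s=2$, $b=3$ remains. Let $N$ be a standard Gaussian variable. Craig's formula [9] states that
$$P(|N|>x)=\frac2\pi\int_0^{\pi/2}e^{-x^2/(2\sin^2t)}dt .$$
Insert it in (2.1) and substitute $w^2=\cos^2t/(1+\sin^2t)$. This shows that $\mathcal BN\sim\sqrt V N$, where $V=(1-w^2)/2$ and $w$ is independent of $N$ with density $4/(\pi(1+w^2))$ on $(0,1)$.

Thus $\mathcal R_0N\sim\sqrt\Sigma N$, with $\Sigma=V_1+V_2+V_3$. The concavity of $F_N$ gives $\mathcal R_0N\succeq N/E\Sigma^{-1/2}$. By Lemma 3.1 and Theorem 1.2, $\lambda\ge1/E\Sigma^{-1/2}$.

Write $\Sigma=\frac32(1-y)$, where $y=(w_1^2+w_2^2+w_3^2)/3$. The relation $Ew^{2k}+Ew^{2k-2}=4/(\pi(2k-1))$ gives
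$$Ey<0.274,\qquad Ey^2<0.101,\qquad Ey^3<0.044,\qquad Ey^4<0.022 .$$
For $0\le y\le5/6$ we have
$$(1-y)^{-1/2}\le1+\tfrac12y+\tfrac38y^2+\tfrac5{16}y^3+\tfrac54y^4 .$$
Since the Taylor coefficients are positive, it suffices to check this at $y=5/6$.

The event $y>5/6$ is $\Sigma<1/4$. The density of $V$ is $2/(\pi(1-v)\sqrt{1-2v})$. Hence, for $t\le1/4$, the density of $\Sigma$ is at most
$$\Big(\frac2\pi\Big)^3\frac{t^2}{2(1-t)\sqrt{1-2t}}\le\frac{t^2}4 .$$
So this event contributes less than $0.004$ to $E(1-y)^{-1/2}$. Altogether $E(1-y)^{-1/2}<1.221<\sqrt{3/2}$, and therefore $\lambda>1$. ∎

## 6. Proof of Theorem 1.5

Let $(X,X')$ have the same law as $(-X,-X')$. Denote by $\rho(X,X')$ the supremum of $E[f(X)g(X')]$ over odd functions $f,g$ of unit $L^2$ norm.

**Step I: tensorization.** We argue as for the usual maximal correlation [23]. For independent pairs $(X_j,X_j')$, the conditional expectation operator is the tensor product of the individual ones. The $j$-th factor preserves parity. Its norm is $1$ on even functions and $\rho_j=\rho(X_j,X_j')$ on odd functions.

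An odd function of $x_1\star\cdots\star x_s$ is odd in every variable. An odd function of $\sum x_i$ has only components that are odd in at least one variable. Consequently

$$\rho\le\prod_j\rho_j\ \text{ for a branch},\qquad\rho\le\max_i\rho_i\ \text{ for a sum}.\tag{6.1}$$

**Step II: the law after one iteration.** Consider the map that sends the $s$ couplings $x_1,\dots,x_s$ of a branch to its values at $\beta$ and $\beta'$. The derivative of $\log\tanh(\beta x)$ is $2\beta/\sinh(2\beta x)$, and $\sinh(2\beta x)/\sinh(2\beta'x)$ is strictly monotone on $(0,\infty)$. Hence the map has rank two wherever all $x_j\ne0$ and $|x_1|\ne|x_2|$.

The joint law of the two branch values therefore has a density in $\mathbb R^2$. This density is positive almost everywhere on a symmetric open set $O$ of full probability. The closure $\bar O$ is connected, because the support of $J$ is an interval.

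It follows that $(K_1(\beta),K_1(\beta'))$ has a lower semicontinuous density, positive on the $b$-fold sum $O+\dots+O$. This open set equals $O+\bar O+\dots+\bar O$. It is connected, being the union of the pairwise intersecting connected sets $o+\bar O+\dots+\bar O$, $o\in O$.

Choose finitely many closed squares in this set, with sides parallel to the axes, whose interiors have a connected symmetric union of probability close to $1$. Restrict the density to this union and truncate it from above. This writes the law of $(K_1(\beta),K_1(\beta'))$ as
$$(1-\varepsilon)\pi_{\rm good}+\varepsilon\pi_{\rm bad},\qquad\varepsilon\le(4b)^{-2}.$$
Both laws are symmetric, and the density of $\pi_{\rm good}$ lies between two positive constants on the union.

On each square, the integral of $(f(x)-g(x'))^2$ controls the $L^2$ distances of $f$ and $g$ from one common constant. Overlapping squares link these constants. Hence, under $\pi_{\rm good}$,
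$$\inf_{k\in\mathbb R}\big(\|f-k\|_2^2+\|g-k\|_2^2\big)\le CE(f(X)-g(X'))^2 .$$
Odd functions have mean zero, so $\rho_0:=\rho(\pi_{\rm good})<1$.

**Step III: counting good edges.** View the lattice of generation $n$ as a lattice of generation $n-1$ whose edges carry independent copies of $(K_1(\beta),K_1(\beta'))$. Label the edges good or bad according to the decomposition above. Conditionally on the labels, (6.1) gives
$$\rho(K_n(\beta),K_n(\beta'))\le\rho_0^{\,H},$$
where $H$ is the least number of good edges on a directed path from $A$ to $B$.

These paths have length $m=s^{n-1}$, and there are at most $b^m$ of them. Hence $P(H\le m/2)\le(2b\sqrt\varepsilon)^m\le2^{-m}$. We conclude that
$$\big|E[\tanh K_n(\beta)\tanh K_n(\beta')]\big|\le\rho_0^{m/2}+2^{-m},$$
which proves Theorem 1.5. ∎

## References

1. J. R. Banavar, A. J. Bray, Chaos in spin glasses: a renormalization-group study, *Phys. Rev. B* 35 (1987).
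2. H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, *Bol. Soc. Brasil. Mat.* 22 (1991).
3. Z. W. Birnbaum, On random variables with comparable peakedness, *Ann. Math. Statist.* 19 (1948).
4. S. Bobkov, Extremal properties of half-spaces for log-concave distributions, *Ann. Probab.* 24 (1996).
5. B. Bollobás, I. Leader, Isoperimetric inequalities and fractional set systems, *J. Combin. Theory Ser. A* 56 (1991).
6. A. J. Bray, M. A. Moore, Lower critical dimension of Ising spin glasses: a numerical study, *J. Phys. C* 17 (1984).
7. A. J. Bray, M. A. Moore, Chaotic nature of the spin-glass phase, *Phys. Rev. Lett.* 58 (1987).
8. P. Collet, J.-P. Eckmann, A spin glass with random couplings, *Comm. Math. Phys.* 93 (1984).
9. J. W. Craig, A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations, *Proc. IEEE MILCOM* (1991).
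10. M. Demirtaş, A. Tuncer, A. N. Berker, Lower-critical spin-glass dimension from 23 sequenced hierarchical models, *Phys. Rev. E* 92 (2015).
11. P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Rational Mech. Anal.* 65 (1977).
12. D. S. Fisher, D. A. Huse, Ordered phase of short-range Ising spin-glasses, *Phys. Rev. Lett.* 56 (1986).
13. M. Khristoforov, V. Kleptsyn, M. Triestino, Stationary random metrics on hierarchical graphs via (min,+)-type recursive distributional equations, *Comm. Math. Phys.* 345 (2016).
14. T. Lewis, J. W. Thompson, Dispersive distributions, and the connection between dispersivity and strong unimodality, *J. Appl. Probab.* 18 (1981).
15. E. H. Lieb, M. Loss, *Analysis*, 2nd ed., Amer. Math. Soc., 2001.
16. S. Dharmadhikari, K. Joag-Dev, *Unimodality, Convexity, and Applications*, Academic Press, 1988 (for the standard facts on unimodal and log-concave laws used in Sections 2 and 3).
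17. W. L. McMillan, Scaling theory of Ising spin glasses, *J. Phys. C* 17 (1984).
18. C. Monthus, T. Garel, Disorder-dominated phases of random systems: relations between tails exponents and scaling exponents, arXiv:0710.2198.
19. T. Ogiwara, H. Matano, Monotonicity and convergence results in order-preserving systems in the presence of symmetry, *Discrete Contin. Dyn. Syst.* 5 (1999).
20. F. Rothe, Convergence to pushed fronts, *Rocky Mountain J. Math.* 11 (1981).
21. A. Solar, S. Trofimchuk, Asymptotic convergence to pushed wavefronts in a monostable equation with delayed reaction, arXiv preprint (2014).
22. B. W. Southern, A. P. Young, Real space rescaling study of spin glass behaviour in three dimensions, *J. Phys. C* 10 (1977).
23. H. S. Witsenhausen, On sequences of pairs of dependent random variables, *SIAM J. Appl. Math.* 28 (1975).
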